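# The sharp endpoint of the Green–Tao restriction theorem for prime tuples

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the number of $1/N$-separated points at which an exponential sum over prime $k$-tuples up to $N$ is within a factor $A$ of its conjectured maximum. Green and Tao obtained $A^{2+\varepsilon}$. Ramaré and Bera–Viswanadham obtained $A^2(\log A)^k$. For $k\ge2$ and $A\le N^{\delta}$ we prove the bound $A^2(\log A)^{k-1}$, and we show that the underlying inequality for sifted sets is best possible. For the primes we replace $A^2\log A$ by $A^2(\log A)^{1/3+o(1)}$, and we show that $A^2\log\log A$ can occur.

## 1. Introduction

Let $F(n)=\prod_{i=1}^k(a_in+b_i)$ be a product of non-constant, pairwise non-proportional integer linear forms, with no fixed prime divisor. Let $\rho(p)$ be the number of roots of $F$ modulo $p$. For $N\ge2$, let $X$ be the set of $1\le n\le N$ for which $|F(n)|$ is a product of $k$ primes. Put
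$$\mathfrak S_F=\prod_p\frac{1-\rho(p)/p}{(1-1/p)^k},\qquad \mathcal N=\frac{\mathfrak S_FN}{(\log N)^k},\qquad h(\theta)=\sum_{n\in X}e(n\theta).$$
The Hardy–Littlewood conjecture says that $|X|\sim\mathcal N$. The main theorem of Green and Tao [8, Theorem 1.1], extending work of Bourgain [4] and Green [7] on the primes, is
$$\|h\|_{L^r(\mathbb R/\mathbb Z)}\ll_{r,k}\mathcal N N^{-1/r}\qquad(r>2).\tag{1}$$

Adapting Ramaré's terminology, call $\theta$ an *$A$-cusp* of an exponential sum $S$ if $|S(\theta)|\ge\mathcal N/A$. Then (1) amounts to saying that the $A$-cusps of $h$ have measure $O_\varepsilon(A^{2+\varepsilon}/N)$. We determine what should replace $A^\varepsilon$.

We work with general sifted sets. For each prime $p$ let $\Omega_p\subset\mathbb Z/p\mathbb Z$ have $\rho(p)\le\min(k,p-1)$ elements. Call $n$ *$z$-sifted* if $n \bmod p\notin\Omega_p$ for all $p\le z$. Put
$$V(z)=\prod_{p\le z}\Bigl(1-\frac{\rho(p)}p\Bigr),\qquad S(\theta)=\sum_{1\le n\le N}c_ne(n\theta).$$
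Points of $\mathbb R/\mathbb Z$ are *separated* if their mutual distances are at least $1/N$. Unless stated otherwise, constants depend only on $k$.

### Previous results

The strongest earlier estimate that I know of is the following. If $c_n$ is supported on $z$-sifted integers, $z\le N^{1/4}$, and $\theta_1,\dots,\theta_m$ are separated, then
$$\sum_{i\le m}|S(\theta_i)|^2\ll(\log 2m)^k\,NV(z)\sum_n|c_n|^2.\tag{2}$$
This is due to Ramaré [13, Theorem 1.1] for the primes, and to Bera and Viswanadham [2, Theorem 1.4] for sifted sets. It gives $O(A^2(\log 2A)^k)$ separated $A$-cusps.

Ramaré [14] discusses whether $A^2\log A$ is optimal for dense sets of primes. He gives conditional evidence that it is, coming from very large $A$. For small $A$ his examples have only $O(A^2)$ cusps.

### New results

Define
$$\mathcal L_k(m)=(\log 2m)^{k-1}\quad(k\ge2),\qquad \mathcal L_1(m)=(\log 2m)^{1/3}(\log\log 16m)^2.$$

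**Theorem 1.** *There is $\delta=\delta(k)>0$ with the following property. Let $1\le z\le N$ and $1\le m\le z^\delta$. If $c_n$ is supported on $z$-sifted integers and $\theta_1,\dots,\theta_m$ are separated, then*
$$\Bigl(\sum_{i\le m}|S(\theta_i)|\Bigr)^2\ll m\,\mathcal L_k(m)\,NV(z)\sum_n|c_n|^2.$$

Thus the $i$-th largest of the numbers $|S(\theta_i)|^2$ is $\ll i^{-1}\mathcal L_k(i)NV(z)\sum|c_n|^2$. For $k\ge2$, summing over $i$ recovers (2). (For $m>z^\delta$, (2) follows from the ordinary large sieve.)

**Theorem 2.** *There is $\delta'=\delta'(k)>0$ such that the following holds uniformly in $F$. Let $|c_n|\le 1_X(n)$ and $1\le A\le N^{\delta'}$. Then every separated set of $A$-cusps of $S$ has $O(A^2\mathcal L_k(A))$ elements. In particular,*
$$\operatorname{meas}\{\theta:|h(\theta)|\ge\mathcal N/A\}\ll A^2\mathcal L_k(A)/N.$$

For $A>N^{\delta'}$, Parseval's identity bounds this measure by $O(A^2(\log A)^k/N)$. Integrating over $A$ shows that Theorem 2 implies (1).

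**Theorem 3.**

(a) *Fix $F$ with $k\ge2$, and fix $0<\alpha\le1/10$. Let $N$ be large. Let $\mathcal Y\subset[1,N]$ have at least $N^{9/10}$ elements, and suppose that $F(n)$ has no prime factor $\le N^\alpha$ for $n\in\mathcal Y$. For every $1\le m\le N^\alpha$ there are $m$ separated points and a nonzero sequence $c_n$ supported on $\mathcal Y$ with*
$$\Bigl(\sum_{i\le m}|S(\theta_i)|\Bigr)^2\gg_F m(\log 2m)^{k-1}|\mathcal Y|\sum_n|c_n|^2.$$

(b) *Let $F(n)=n$. There are arbitrarily large $A$ such that, for all large $N$, the exponential sum over some set of $(\frac12+o(1))\pi(N)$ primes up to $N$ has $\gg A^2\log\log A$ separated $A$-cusps.*

For small $\alpha$, the fundamental lemma of the sieve allows $|\mathcal Y|\asymp NV(N^\alpha)$. So **Theorem 1 is unconditionally optimal for every $k\ge2$**. Under the Hardy–Littlewood conjecture, the exponent $k-1$ in the cusp count of Theorem 2 is optimal for $h$ itself (see §7).

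For $k=1$ a gap remains between $\log\log A$ and $(\log A)^{1/3+o(1)}$. Some restriction on $m$ is also necessary: by Khintchine's inequality, random signs on the primes show that nothing can be saved at $m=N$.

### Method

We pass to a finite group of fractions, where distance is measured by denominators. Section 3 gains the logarithm for frequencies lying in one ball. Contributions from denominators of different sizes turn out to be almost orthogonal, because they have different $\ell^r$ norms for $r$ near $2$. Sections 4 and 5 construct a sieve majorant and cut an arbitrary sparse set of frequencies into balls that hardly interact.

## 2. Reduction to a finite group

Let $m$ be large in terms of $k$, and let $z\ge m^{48}$. In §§2–6, $o(1)$ refers to $m\to\infty$. Put
$$L=\log m,\qquad u_0=L^{1/3}(\log L)^2,\qquad w=e^{u_0},\qquad R=m^{48},\qquad M=\mathcal L_k(m)/u_0^k.$$
Note that $M\gg1$.

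As in [13], we do not sieve by the small primes. For $j\ge0$ with $u_j:=2^ju_0<\log z$, let $\mathcal P_j$ be the set of primes $p\le z$ with $u_j<\log p\le2u_j$. Put
$$\gamma_p=1-\rho(p)/p,\qquad V_j=\prod_{p\in\mathcal P_j}\gamma_p,\qquad V=\prod_jV_j.$$
Mertens' estimates give
$$\sum_{p\in\mathcal P_j}\frac1p\ll1,\qquad V_j\asymp1,\qquad\prod_{i<j}V_i^{-1}\ll(u_j/u_0)^k,\qquad V\ll u_0^kV(z).\tag{3}$$

Let $G_p=p^{-1}\mathbb Z/\mathbb Z$ and $G=\bigoplus_{w<p\le z}G_p\subset\mathbb R/\mathbb Z$. The denominator $q(x)$ of $x\in G$ is the product of the primes $p$ with $x_p\neq0$. A *ball of radius $Q$* is a set $\{x\in G:q(x-y)\le Q\}$ with $y\in G$. We write $\omega(q)$ for the number of prime factors of $q$.

We use counting measure, so that $\ell^2(G)=\bigotimes_p\ell^2(G_p)$. An operator on some of the factors is extended by the identity on the others.

Let $E_p$ be the orthogonal projection of $\ell^2(G_p)$ onto the span of the characters $x\mapsto e(ax)$, $a\in\Omega_p$. Put $\Pi_p=I-E_p$ and $\Pi=\prod_p\Pi_p$. Then $\Pi$ fixes $x\mapsto e(nx)$ whenever $n$ is $z$-sifted.

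**Proposition 4.** *There is $C_1=C_1(k)\ge2$ such that the following holds with $Q=z^{C_1}$. Suppose that every ball of radius $Q$ contains at most $m$ points of $B\subset G$. If $|f|\le1_B$, then $\|\Pi f\|_2^2\ll MV|B|$.*

**Deduction of Theorem 1.** Take $\delta=1/(96C_1)$ and replace $z$ by $z^{48\delta}$. This changes $V(z)$ by a bounded factor, and now $m^{48}\le z$ and $Q\le\sqrt N$. If $z$ is bounded, the theorem follows from Cauchy–Schwarz. Otherwise we may assume that $m$ is large, by adding points.

Let $\mathcal I$ be the union of the disjoint open arcs of length $1/N$ centred at the $\theta_i$. For $\theta\in\mathbb R/\mathbb Z$, put $B_\theta=\{x\in G:\theta+x\in\mathcal I\}$. The points of a ball of radius $Q$ are separated, so $B_\theta$ satisfies the hypothesis of Proposition 4.

The function $g_\theta(x)=S(\theta+x)$ is fixed by $\Pi$. Let $f$ be its phase on $B_\theta$ and zero elsewhere. Then
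$$\sum_{x\in B_\theta}|g_\theta(x)|=\langle g_\theta,\Pi f\rangle\ll\|g_\theta\|_2(MV|B_\theta|)^{1/2}.$$
Integrate over $\theta$, apply Cauchy–Schwarz, and divide by $|G|$. This gives
$$\int_{\mathcal I}|S|\ll\Bigl(\frac{MVm}N\sum|c_n|^2\Bigr)^{1/2}.$$
The same bound holds for $S'/N$. Gallagher's inequality [6],
$$\sum_i|S(\theta_i)|\le N\int_{\mathcal I}|S|+\int_{\mathcal I}|S'|,$$
finishes the proof, since $MV\ll\mathcal L_k(m)V(z)$ by (3). ∎

**Deduction of Theorem 2.** Let $\Omega_p$ be the set of roots of $F$, and take $z=N^{1/4}$. Since $\rho(p)\le\min(k,p-1)$, every tail of the product defining $\mathfrak S_F$ is $\gg1$. Hence $\mathfrak S_F\gg1$ and $NV(z)\ll\mathcal N$.

An element of $X$ is $z$-sifted unless $|a_in+b_i|\le z$ for some $i$. These $O(z)$ exceptions contribute $O(m(z\sum|c_n|^2)^{1/2})$ to $\sum_i|S(\theta_i)|$. For $m\le N^{\delta/4}$ we have $mz\ll\mathcal N$, so Theorem 1 gives
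$$\Bigl(\sum_{i\le m}|S(\theta_i)|\Bigr)^2\ll m\mathcal L_k(m)\,\mathcal N|X|.$$
Applied to the single value $h(0)$, this gives $|X|\ll\mathcal N$.

If the $\theta_i$ are $A$-cusps, it follows that $m\ll A^2\mathcal L_k(m)$. Hence $m\ll A^3$, and then $m\ll A^2\mathcal L_k(A)$. Take $\delta'=\delta/16$. If there were more than $N^{\delta/4}$ separated cusps, the choice $m=\lfloor N^{\delta/4}\rfloor$ would force $N\ll1$, where the theorem is trivial. The bound for the measure follows by taking a maximal separated set of cusps. ∎

## 3. Functions supported in one ball

### The local decomposition

Let $G_p^*=G_p\setminus\{0\}$. Let $Y_p\subset\ell^2(G_p^*)$ be spanned by the restrictions of the characters $e(ax)$, $a\in\Omega_p$. Let $U_p$ be the orthogonal projection of $\ell^2(G_p)$ onto $\ell^2(G_p^*)\ominus Y_p$.

Write $\delta_0$ for the indicator of $\{0\}$. Then $\Pi_p\delta_0=\gamma_p(\delta_0+\sigma_p)$, where
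$$\sigma_p(x)=-\frac{1_{x\ne0}}{p-\rho(p)}\sum_{a\in\Omega_p}e(ax),\qquad\sigma_p\in Y_p.$$
The range of $\Pi_p$ is the orthogonal sum of $\mathbb C\,\Pi_p\delta_0$ and the range of $U_p$. As $\|\Pi_p\delta_0\|_2^2=\gamma_p$, we obtain
$$\|\Pi_pf\|_2^2=\gamma_p|f(0)+\langle f,\sigma_p\rangle|^2+\|U_pf\|_2^2.\tag{4}$$
This is a form of the decomposition into primitive characters used by Bombieri and Davenport [3].

Define
$$D_pf=f(0)\delta_0+U_pf,\qquad J_pf=\langle f,\sigma_p\rangle\delta_0,\qquad T_p=D_p+J_p.$$
Then $D_p$ is an orthogonal projection. By (4),
$$\Pi_p=T_p^*\Gamma_pT_p,\qquad\|T_p\|^2\le\gamma_p^{-1},\tag{5}$$
where $\Gamma_p$ multiplies by $\gamma_p$ at $0$ and by $1$ elsewhere.

The point of the next lemma is that its loss is quadratic in $r-2$.

**Lemma 5.** *There are $C>0$ and $0<\eta\le1$, depending only on $k$, such that for $p>2k$, $|r-2|\le\frac12$ and $f$ supported on $G_p^*$,*
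$$\|U_pf\|_r^r+\eta\,p\,|\langle f,\sigma_p\rangle|^r\le e^{C(r-2)^2}\|f\|_r^r.$$

*Proof.* Let $\mathbb E$ denote the average over $G_p^*$, and normalise so that $\mathbb E|f|^r=1$. Put $\varepsilon=|r-2|$, $v=U_pf$, $y=f-v\in Y_p$ and $\tau=\|y\|_\infty$.

If $y=\sum_a\alpha_ae(ax)$ on $G_p^*$, then
$$\sum_{x\neq0}|y|^2=p\sum|\alpha_a|^2-\Bigl|\sum\alpha_a\Bigr|^2\ge(p-k)\sum|\alpha_a|^2.$$
Hence $\tau^2\le2k\,\mathbb E|y|^2$, and so $\mathbb E|y|\gg\tau$. Also $\mathbb E|y|^2=\mathbb Ef\bar y\le\tau$. Thus $\tau\ll1$ and $\mathbb E|v|^r\ll1$. Finally, $|\langle f,\sigma_p\rangle|=|\langle y,\sigma_p\rangle|\le2k\tau$. It therefore suffices to prove, for some $\eta'>0$, that
$$\mathbb E|v|^r+\eta'\tau^r\le1+O(\varepsilon^2).\tag{6}$$

The Hessian of $|\zeta|^r$ on $\mathbb R^2\setminus\{0\}$ is at least $\frac34|\zeta|^{r-2}I$. Taylor's formula gives, with an absolute constant $c>0$,
$$|v+y|^r\ge|v|^r+r|v|^{r-2}\operatorname{Re}(\bar vy)+c|y|^2(|v|+|y|)^{r-2}.$$

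For the linear term, use $\mathbb E\bar vy=0$ and $|t^{r-1}-t|\ll\varepsilon(1+t^r)$ for $t\ge0$. These show that its average is $O(\varepsilon\tau)$.

For $r\ge2$, the last term has average $\gg\mathbb E|y|^r\gg\tau^r$. For $r\le2$, Cauchy–Schwarz shows that its average is
$$\gg\frac{(\mathbb E|y|)^2}{\mathbb E(|v|+|y|)^{2-r}}\gg\tau^2.$$
In both cases, for some $c'>0$,
$$\mathbb E|v|^r+c'\tau^{2+\varepsilon}\le1+O(\varepsilon\tau).$$

If $\tau\le\varepsilon$, then $\tau^r\ll\varepsilon^2$ and (6) follows. If $\tau>\varepsilon$, then $\tau^{2+\varepsilon}\asymp\tau^r\asymp\tau^2$, and (6) follows by applying the arithmetic–geometric mean inequality to $\varepsilon\tau$. ∎

### One block of primes

Put $T^{(j)}=\prod_{p\in\mathcal P_j}T_p$ and $D^{(j)}=\prod_{p\in\mathcal P_j}D_p$.

**Lemma 6.** *Suppose that $|f|\le1_B$ and that $q(b)\le R$ for all $b\in B$. If $u_j>\log R$, then $(T^{(j)}-D^{(j)})f=0$. Otherwise*
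$$\|(T^{(j)}-D^{(j)})f\|_2^2\ll L^{1/2}u_j^{-3/2}|B|.$$

*Proof.* In this proof $s$ and $t$ denote products of distinct primes from $\mathcal P_j$. We have
$$T^{(j)}-D^{(j)}=\sum_{s>1}T_{[s]},\qquad T_{[s]}=\prod_{p\mid s}J_p\prod_{p\in\mathcal P_j,\ p\nmid s}D_p.$$
Let $f_t$ be the restriction of $f$ to those $x$ for which the $\mathcal P_j$-part of $q(x)$ is $t$. Then $T_{[s]}f_t=0$ unless $s\mid t$. When $s\mid t$, it is supported where the $\mathcal P_j$-part of $q(x)$ is $t/s$. This proves the first assertion.

Now suppose that $H:=(\log R/u_j)^{1/2}\ge1$. If $f_t\ne0$, then $\omega(t)\le H^2$. Define conjugate exponents $r_+>2>r_-$ by
$$1-\frac2{r_\pm}=\pm\frac1{5H}.$$
They satisfy $|r_\pm-2|\le1/(2H)$.

For $r=r_\pm$, Lemma 5 says that
$$U_p+(\eta p)^{1/r}J_p:\ell^r(G_p^*)\to\ell^r(G_p)$$
has norm at most $e^{O(1/H^2)}$. Apply these operators to $f_t$ successively, for all $p\mid t$. The product of their norms is $O(1)$. The functions $T_{[s]}f_t$ have disjoint supports when either one of $s,t$ is fixed and the other varies. Summing over $t$ therefore gives
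$$\sum_s\eta^{\omega(s)}s\,\|T_{[s]}f\|_r^r\ll\|f\|_r^r\le|B|.\tag{7}$$

For $i\ge0$, let $\mathcal S_i=\{s>1:iH\le\log s<(i+1)H\}$ and $g_i=\sum_{s\in\mathcal S_i}T_{[s]}f$. Let $m_{i,\pm}$ be the part of the sum (7) with $s\in\mathcal S_i$ and $r=r_\pm$.

By Chebyshev's bound, the sum of $1/p$ over those $p\in\mathcal P_j$ with $\log p$ in a given interval of length $H$ is $O(H/u_j)$. Removing one prime factor from $s$, we get
$$\sum_{s\in\mathcal S_i}\frac{\eta^{-2\omega(s)}}s\ll\frac H{u_j}\prod_{p\in\mathcal P_j}\Bigl(1+\frac{\eta^{-2}}p\Bigr)\ll\frac H{u_j}.$$
On $\mathcal S_i$ we have $s^{1-2/r_\pm}\asymp e^{\pm i/5}$. Hölder's inequality in $s$ now gives
$$\|g_i\|_{r_\pm}\le m_{i,\pm}^{1/r_\pm}\Bigl(\sum_{s\in\mathcal S_i}(\eta^{\omega(s)}s)^{-r_\mp/r_\pm}\Bigr)^{1/r_\mp}\ll m_{i,\pm}^{1/r_\pm}\,e^{\pm i/5}\Bigl(\frac H{u_j}\Bigr)^{1/r_\mp}.$$
Hence, for $i\le l$,
$$|\langle g_i,g_l\rangle|\le\|g_i\|_{r_+}\|g_l\|_{r_-}\ll\frac H{u_j}\,e^{-(l-i)/5}(m_{i,+}+m_{l,-}).$$
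Summing and using (7), we obtain $\|\sum_ig_i\|_2^2\ll(H/u_j)|B|$, as required. ∎

### All the blocks

**Proposition 7.** *If $B$ lies in a ball of radius $R$ and $|f|\le1_B$, then $\|\Pi f\|_2^2\ll MV|B|$.*

*Proof.* Since $\Pi$ commutes with translations, we may centre the ball at $0$. Put $T=\prod_jT^{(j)}$. On the support of $Tf$ we have $q(x)\le R$, so
$$\prod_{p\mid q(x)}\gamma_p^{-1}\le e^{O(L/w)}\ll1.$$
By (5), $\|\Pi f\|_2^2\ll V\|Tf\|_2^2$.

Operators from different blocks commute, so
$$T=\prod_jD^{(j)}+\sum_j\Bigl(\prod_{i<j}T^{(i)}\prod_{i>j}D^{(i)}\Bigr)(T^{(j)}-D^{(j)}).$$
By (3), (5) and Lemma 6,
$$\frac{\|Tf\|_2}{|B|^{1/2}}\ll1+u_0^{-k/2}L^{1/4}\sum_{u_j\le\log R}u_j^{k/2-3/4}.$$
For $k\ge2$ the last term of the geometric series dominates, and the right side is $\ll1+u_0^{-k/2}L^{(k-1)/2}$. For $k=1$ the first term dominates, and the right side is $\ll1+L^{1/4}u_0^{-3/4}\ll1$. In both cases it is $O(M^{1/2})$. ∎

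## 4. A sieve majorant

We use a product over blocks, as in the Brun–Hooley sieve [5]. Within each block we use Chebyshev polynomials, as in the approximate inclusion–exclusion of Linial and Nisan [11].

**Lemma 8.** *There is an absolute $C_0\ge4$ such that, for each $K\ge C_0$, there is a polynomial $\phi\ge0$ of degree $O(\sqrt K\log K)$ with $\phi(0)=1$ and*
$$\phi(t)\le K^{-1}(1+e^{t-K/2})\qquad(t\ge1).$$

*Proof.* Let $n=\lceil\sqrt K\log K\rceil$, and let $\mathsf T_n$ be the Chebyshev polynomial of degree $n$. Take
$$\phi(t)=\frac{\mathsf T_n(1+2(1-t)/K)^2}{\mathsf T_n(1+2/K)^2}.$$
We have $\mathsf T_n(1+2/K)\ge\frac12(1+2/\sqrt K)^n\ge K/2$. So $\phi\le1/K$ on $[1,K]$.

For $t>K$, use $|\mathsf T_n(x)|\le(2\max(1,|x|))^n$. Provided that $16n\le K$, this gives
$$K\phi(t)\le(4t/K)^{2n}\le e^{8nt/K}\le e^{t/2}\le e^{t-K/2}.\qquad∎$$

Let $K_j=C_0(\log R)/u_j$ if $u_j\le\log R$, and $K_j=C_0(\log z)/u_j$ otherwise. Let $\phi_j$ be the corresponding polynomial. Summing geometric series gives
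$$\sum_j\frac1{K_j}\ll1,\qquad\sum_j2u_j\deg\phi_j\le C_1\log z,\qquad d:=\sum_{u_j\le\log R}\deg\phi_j\ll L^{1/3}.\tag{8}$$
The middle inequality fixes $C_1\ge2$, and hence $Q=z^{C_1}$.

Define
$$\nu_j=\sum_{p\in\mathcal P_j}E_p,\qquad\beta=\prod_j\phi_j(\nu_j).$$
Then $\Pi\preceq\beta$ in the order of quadratic forms. The operator $\beta$ is convolution with a function $\tilde\beta$ on $G$.

**Lemma 9.**

(a) *Write $q=q(x)$. Then $|\tilde\beta(x)|\ll VC^{\omega(q)}/q$ for some $C=C(k)$. Moreover $\tilde\beta(x)=0$ if $q>Q$, and also if $q\le R$ and $\omega(q)>d$.*

(b) *If $B$ lies in a ball of radius $R$ and $|f|\le1_B$, then $\langle\beta f,f\rangle\ll MV|B|$.*

*Proof.* (a) The operator $\phi_j(\nu_j)$ is a linear combination of products of at most $\deg\phi_j$ of the $E_p$. The kernel of $E_p$ is supported on $G_p$. Together with (8), this proves the vanishing statements.

The kernel of $\phi_j(\nu_j)$ at $x\in\bigoplus_{p\in\mathcal P_j}G_p$ is $\mathbb E_n\,\phi_j(\nu_j(n))e(nx)$. Here $n$ is uniform modulo $\prod_{p\in\mathcal P_j}p$, and $\nu_j(n)$ counts the $p\in\mathcal P_j$ with $n\in\Omega_p$. By (3), $\mathbb E_ne^{\nu_j(n)}\ll1$. So at $x=0$ the kernel is at most $V_j+O(1/K_j)$.

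If $x_p\ne0$, both $\mathbb E_n1_{n\in\Omega_p}e(nx_p)$ and $\mathbb E_n1_{n\notin\Omega_p}e(nx_p)$ have modulus at most $k/p$. For $x\neq0$, split the expectation according to which primes $p\mid q$ have $n\in\Omega_p$. Since $\phi_j(t)\le e^t$ for integers $t\ge0$, the kernel is $O((2ek)^{\omega(q)}/q)$. Multiplying over $j$, and using $V_j\asymp1$ and (8), proves (a).

(b) Centre the ball at $0$. Let $\mathcal W_j$ be the space of functions on $\bigoplus_{p\in\mathcal P_j}G_p$ supported on points with at most $K_j/4$ nonzero coordinates. Since $(\log R)/u_j\le K_j/4$, we have $f\in\bigotimes_j\mathcal W_j$.

For $g\in\ell^2(G_p)$,
$$\|E_pg\|_2^2\le\frac{2k}p|g(0)|^2+2\|g1_{G_p^*}\|_2^2.$$
So $e^{E_p}\preceq I+2E_p\preceq\operatorname{diag}(1+4k/p,5,\dots,5)$. Hence the quadratic form of $e^{\nu_j}$ on $\mathcal W_j$ is bounded by $O(5^{K_j/4})=O(e^{K_j/2})$. Lemma 8 now gives, as forms on $\mathcal W_j$,
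$$0\preceq\phi_j(\nu_j)\preceq\prod_{p\in\mathcal P_j}\Pi_p+\frac C{K_j}I.$$

Take the tensor product over $j$ and expand the right side. Each term is a multiple of the projection $\Pi$ for the sieve in which $\Omega_p$ is replaced by $\varnothing$ on some of the blocks. Proposition 7 applies to each of these sieves. Therefore
$$\langle\beta f,f\rangle\ll M|B|\prod_j(V_j+C/K_j)\ll MV|B|.\qquad∎$$

## 5. Cutting a sparse set into balls

Put $\kappa(x)=1/q(x)$ if $q(x)\le m^2$ and $\omega(q(x))\le d$, and put $\kappa(x)=0$ otherwise. In particular $\kappa(0)=1$. By (8) and the choice of $u_0$, for any fixed $C$ we have
$$(CL)^d=w^{o(1)}.\tag{9}$$

**Proposition 10.** *Suppose that every ball of radius $Q$ contains at most $m$ points of $B$. Then $B$ can be partitioned into sets, each lying in a ball of radius $R$, so that*
$$\sum_{b,b'\text{ in different parts}}\kappa(b-b')\le w^{-1/50}|B|.$$

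*Proof.* We may assume that $B\neq\varnothing$. We show that a random walk on $B$ stays near its starting point for a long time, and then use the walk to define the parts.

**Step 1: an operator bound.** Let $B'=B+\{x:q(x)\le m^2\}$. We claim that there is $\Lambda=w^{o(1)}$ such that
$$\sum_{x,y\in B'}\kappa(x-y)|f(x)||g(y)|\le\Lambda\|f\|_2\|g\|_2\qquad\text{for all }f,g.\tag{10}$$

Put $\lambda(x)=1_{q(x)\le m^5}/q(x)$. Computing one prime at a time gives
$$\sum_{q(y)=t}\frac1{q(y)q(x-y)}\le\frac1{q(x)}\prod_{p\mid t}\vartheta_p,$$
where $\vartheta_p=2$ if $p\mid q(x)$ and $\vartheta_p=1/p$ otherwise. The function $\kappa*\lambda$ is supported on $q(x)\le m^7$, and there
$$(\kappa*\lambda)(x)\le\frac1{q(x)}\Bigl(1+\sum_{p\le m^2}\vartheta_p\Bigr)^d\le\frac{(CL)^d}{q(x)}.$$
Thus $\kappa*\lambda\le(CL)^d(\lambda+m^{-5}1_{q\le m^7})$.

A ball of radius $m^7$ contains at most $m^5$ points of $B'$. So $W=\lambda*1_{B'}$ satisfies $\kappa*W\le(CL)^d(W+1)$. Since $W\ge1$ on $B'$, Schur's test gives (10) with $\Lambda=2(CL)^d$.

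**Step 2: the walk and its bad steps.** Put $Z=\sum_{b,b'\in B}\kappa(b-b')$, so that $|B|\le Z\le\Lambda|B|$. Let $\xi_0,\xi_1,\dots$ be the stationary reversible Markov chain on $B$ with
$$\mathbb P(\xi_0=b,\ \xi_1=b')=\kappa(b-b')/Z.$$

Write $x|_s=\sum_{p\mid s}x_p$. The following definitions are modelled on the spread condition of [1].

- A nonzero $a\in G$, with $q(a)=s$, is a *popular value at $b$* if $\mathbb P((\xi_1-b)|_s=a\mid\xi_0=b)>s^{-1/4}$.
- An integer $s>1$ is a *popular modulus at $b$* if $\mathbb P(s\text{ divides }q(\xi_1-b)\mid\xi_0=b)>s^{-1/4}$.

A step changes at most $d$ coordinates, so each of these two families of probabilities has sum at most $2^d$. Hence at each $b$ there are at most $2^ds_0^{1/4}$ popular values with denominator at most $s_0$. The same bound holds for popular moduli up to $s_0$.

Call a step $(b,b')$ *bad* if, for some divisor $s>1$ of $q(b'-b)$, the value $(b'-b)|_s$ is popular at $b$ and the modulus $s$ is popular at $b'$.

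Let $f_s(y)$ count the pairs $(b,a)$ with $b+a=y$, $q(a)=s$ and $a$ popular at $b$. Then $0\le f_s\le s$. Let $g_s$ be the indicator of the points at which the modulus $s$ is popular. Both functions are supported on $B'$.

For a bad step, with $a=(b'-b)|_s$, we have $\kappa(b'-b)\le s^{-1}\kappa(b'-b-a)$. So by (10),
$$\sum_{(b,b')\text{ bad}}\kappa(b'-b)\le\Lambda\sum_{s>w}\frac{\|f_s\|_2\|g_s\|_2}s\le\Lambda\sum_{s>w}\frac{\|f_s\|_1^{1/2}\|g_s\|_1^{1/2}}{s^{1/2}}\ll\Lambda2^dw^{-1/4}|B|.$$
The last inequality uses Cauchy–Schwarz on dyadic ranges of $s$. Thus each step of the walk is bad with probability at most $w^{-1/4+o(1)}$.

**Step 3: the walk stays in a ball.** Put $t_0=\lfloor w^{1/20}\rfloor$. We claim that
$$\mathbb P\bigl(q(\xi_t-\xi_0)>R\text{ for some }t\le t_0\bigr)\le w^{-1/6}.\tag{11}$$

A bad step occurs by time $t_0$ with probability at most $w^{-1/5+o(1)}$. Consider a path with no bad step that first has $q:=q(\xi_t-\xi_0)>R$ at time $t\le t_0$. Then $q\le Rm^2\le Q$.

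Factor $q=s_1\cdots s_t$ by assigning each $p\mid q$ to the last step, up to time $t$, that changes coordinate $p$. If $s_i>1$, then
$$(\xi_i-\xi_{i-1})|_{s_i}=(\xi_t-\xi_{i-1})|_{s_i},$$
and this element has denominator $s_i$. Step $i$ is not bad, so at least one of the following holds:

- (F) this value is not popular at $\xi_{i-1}$;
- (B) the modulus $s_i$ is not popular at $\xi_i$.

For one of the two types, the corresponding $s_i$ have product at least $q^{1/2}$. Keep those $s_i$ and reset the others to $1$.

For type (F), fix $t$ and condition on $\xi_0=x$. There are at most $m$ choices for the endpoint $y$. For each of them, with $q=q(y-x)$, there are at most $(t_0+1)^{\omega(q)}\le q^{1/16}$ choices of $(s_i)$. Fix these choices, without conditioning on the event $\xi_t=y$.

Whenever $s_i>1$, the value $(y-\xi_{i-1})|_{s_i}$ is determined by the past. It must have denominator $s_i$, be unpopular at $\xi_{i-1}$, and equal $(\xi_i-\xi_{i-1})|_{s_i}$. Given the past, this has probability at most $s_i^{-1/4}$. So all these events occur together with probability at most $q^{-1/8}$.

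For type (B), condition on $\xi_t$ and choose the initial point and $(s_i)$ in the same way. Run the chain backwards. By reversibility, given $\xi_i,\dots,\xi_t$, the probability that $s_i$ is unpopular at $\xi_i$ and divides $q(\xi_{i-1}-\xi_i)$ is at most $s_i^{-1/4}$. We again get $q^{-1/8}$.

The total probability of these paths is at most $2t_0mR^{-1/16}=2t_0/m^2$. Since $w=m^{o(1)}$, this proves (11).

**Step 4: the partition.** We use the entropy increment argument familiar from random walks on groups [9]. Let $P^t_b$ be the law of $\xi_t$ given $\xi_0=b$. Let $\mathcal H_t$ be the conditional entropy of $\xi_t$ given $\xi_0$.

Given $\xi_0$, the variable $\xi_{t_0}$ takes at most $m^{t_0}$ values. At most $m$ of them lie in the ball of radius $R$ about $\xi_0$. By (11),
$$\mathcal H_{t_0}\le\log2+L+w^{-1/6}t_0L\ll L.$$
Since $\mathcal H_0=0$, some $t<t_0$ has $\mathcal H_{t+1}-\mathcal H_t\ll L/t_0$.

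By stationarity and the Markov property, this difference is the mutual information of $\xi_{t+1}$ and $\xi_1$ given $\xi_0$. That is, it equals $\mathbb E\,\mathrm{KL}(P^t_{\xi_1}\,\|\,P^{t+1}_{\xi_0})$. Pinsker's inequality gives
$$\mathbb E\|P^t_{\xi_1}-P^{t+1}_{\xi_0}\|_1\ll(L/t_0)^{1/2}.$$
The same bound holds with $\xi_0$ and $\xi_1$ exchanged. Hence $\mu_b=\frac12(P_b^t+P_b^{t+1})$ satisfies
$$\mathbb E\|\mu_{\xi_0}-\mu_{\xi_1}\|_1\ll(L/t_0)^{1/2}.$$

Now use the correlated sampling of Kleinberg and Tardos [10]. Independently of the walk, take independent uniform points $(y_n,v_n)\in B\times[0,1]$. Label $b$ by $y(b)=y_n$, where $n$ is the first index with $v_n<\mu_b(y_n)$. Then $y(b)$ has law $\mu_b$, and
$$\mathbb P(y(b)\ne y(b'))\le1-\frac{\sum\min(\mu_b,\mu_{b'})}{\sum\max(\mu_b,\mu_{b'})}\le\|\mu_b-\mu_{b'}\|_1.$$

Make $b$ a singleton if $q(b-y(b))>R$, and group the remaining points by their labels. Each part lies in a ball of radius $R$. By (11), the probability that $\xi_0$ and $\xi_1$ lie in different parts is $O((L/t_0)^{1/2}+w^{-1/6})$. Multiplying by $Z\le\Lambda|B|$, we see that the expected value of the sum in the proposition is at most $w^{-1/40+o(1)}|B|$. Some choice of labels therefore works. ∎

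## 6. Proof of Proposition 4

Let $B=\bigsqcup_iB_i$ be the partition from Proposition 10, and put $f_i=f1_{B_i}$. Then
$$\|\Pi f\|_2^2\le\langle\beta f,f\rangle\le\sum_i\langle\beta f_i,f_i\rangle+\sum_{b,b'\text{ in different parts}}|\tilde\beta(b-b')|.$$
The first sum is $O(MV|B|)$ by Lemma 9(b). For the second, put $q=q(b-b')$ and use Lemma 9(a).

- The pairs with $q\le m^2$ contribute $O(VC^dw^{-1/50}|B|)$, which is $O(V|B|)$ by (9).
- There are at most $m|B|$ pairs with $m^2<q\le Q$. All prime factors of $q$ exceed $w$, so each pair contributes $O(Vq^{-1/2})=O(V/m)$.
- The pairs with $q>Q$ contribute nothing.

Since $M\gg1$, this proves Proposition 4, and with it Theorems 1 and 2. ∎

## 7. Lower bounds

**Proof of Theorem 3(a).** Constants here may depend on $F$. Put $g(\theta)=\sum_{n\in\mathcal Y}e(n\theta)$. Montgomery's inequality [12] states that, for squarefree $q\le N^\alpha$,
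$$\sum_{\substack{a\bmod q\\(a,q)=1}}|g(a/q)|^2\ge|\mathcal Y|^2\prod_{p\mid q}\frac{\rho(p)}{p-\rho(p)}.$$
The sum of these products over squarefree $q\le\sqrt m$ is $\gg(\log2m)^k$. This is the standard lower bound in Selberg's sieve; see the proof of [8, Proposition 3.1(i)].

There are at most $m$ fractions with $q\le\sqrt m$. List them as $\theta_1,\theta_2,\dots$ in decreasing order of $|g|$. Since $\sum_{l\le m}1/l\ll\log2m$, there is some $l\le m$ with
$$|g(\theta_i)|^2\gg|\mathcal Y|^2(\log2m)^{k-1}/l\qquad(i\le l).\tag{12}$$

Let $t=\lfloor m/l\rfloor$. Choose $\varphi_1,\dots,\varphi_t\in\mathbb R/\mathbb Z$ independently and uniformly, and put $c_n=1_{\mathcal Y}(n)\sum_je(-n\varphi_j)$. Then
$$S(\theta_i+\varphi_j)=g(\theta_i)+\sum_{j'\ne j}g(\theta_i+\varphi_j-\varphi_{j'}).$$
The expected total modulus of the error terms, over all $i\le l$ and $j\le t$, is at most $m^2\sqrt N=o(|\mathcal Y|)$. Also $\mathbb E\sum|c_n|^2=t|\mathcal Y|$. The $lt$ points $\theta_i+\varphi_j$ are separated with probability $1-O(m^2/N)$.

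By Markov's inequality, some choice gives separated points, $\sum|c_n|^2\le3t|\mathcal Y|$, and
$$\Bigl(\sum_{i,j}|S(\theta_i+\varphi_j)|\Bigr)^2\gg t^2l\,|\mathcal Y|^2(\log2m)^{k-1}.$$
Since $m/2\le lt\le m$, adding further separated points completes the proof. ∎

**Sharpness for $h$ itself.** Fix $F$ with $k\ge2$, and suppose that $|X|\gg\mathcal N$, as the Hardy–Littlewood conjecture predicts. Let $\mathcal Y$ be the set of $N^{1/10}$-sifted elements of $X$, so that $h=g+O(N^{1/10})$. Let $m$ be large and at most a small power of $N$.

Define $A$ by $\mathcal N/A=\min_{i\le l}|h(\theta_i)|$. By (12), $1\ll A\ll\sqrt m$, and $h$ has
$$l\gg A^2(\log m)^{k-1}$$
separated $A$-cusps. Comparison with Theorem 2 forces $\log A\asymp\log m$. So the cusp count in Theorem 2 is attained by $h$, up to a constant, for some $A$ on every such scale.

**Proof of Theorem 3(b).** Let $q$ be the product of the odd primes up to a large number $y$. Let $\chi$ be the Jacobi symbol modulo $q$. It is primitive, so its Gauss sum satisfies $|\tau(\chi)|=\sqrt q$.

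For $(a,q)=1$, the prime number theorem in progressions gives, as $N\to\infty$,
$$\sum_{\substack{p\le N\\\chi(p)=1}}e(ap/q)=\frac{\mu(q)+\chi(a)\tau(\chi)+o(1)}{2\varphi(q)}\cdot\frac N{\log N}.$$
So all $\varphi(q)$ reduced fractions $a/q$ are $A$-cusps for $A=4\varphi(q)/\sqrt q$. Their number is
$$\varphi(q)=A^2\,\frac q{16\varphi(q)}\gg A^2\log y\gg A^2\log\log A.\qquad∎$$
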